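# An elementary proof of uniform rationality for definable equivalence relations on local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen's uniform rationality theorem describes the Poincaré series of a definable family of equivalence relations on all local fields of large residue characteristic, in an axiomatic setting that includes analytic languages. We give a short proof without motivic integration, the Jacobian property or multiboxes. The denominator comes from Haar integrals in one variable, and the numerator from counting in a finite group. The proof also shows that the point count in Nguyen's denominator can be taken to be a power of the size of the residue field.

## 1 Introduction

### 1.1

The series shown to be rational by Igusa [Igu74] and Denef [Den84] count classes of definable equivalence relations on $p$-adic fields. Hrushovski, Martin and Rideau [HMR18] treated all semi-algebraic equivalence relations, uniformly in the field, by eliminating imaginaries. That elimination fails in analytic languages [HHM13]. In the appendix to [HMR18], Cluckers found a direct argument which covers the analytic case for a fixed field.

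Nguyen extended this to varying fields in the first chapter of his thesis [Ngu19a], also published as [Ngu19b]. For this purpose he enlarged the motivic integration of [CL15] to localized Grothendieck semirings. We give a direct proof of his Main Theorem, [Ngu19a, Theorem 1.1.2]. The other chapters of the thesis, on exponential sums, are independent of it and are not considered here.

### 1.2

For a non-archimedean local field $K$, write $\mathcal O$ for the valuation ring, $\mathcal M$ for its maximal ideal, and $k$ for the residue field, of size $q$ and characteristic $p$.

Let $\mathcal T$ be a split, finitely $b$-minimal theory in an expansion $\mathcal L$ of the Denef–Pas language (see Section 2.1). Each local field is given an $\mathcal L$-structure, in such a way that every sentence of $\mathcal T$ holds once $p$ is large. Consider two further conditions.

- **(R)** Modulo $\mathcal T$, every formula whose free variables lie in the residue field is equivalent to a formula in the ring language of that field.
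- **(Z)** If a formula defines one integer $\gamma_K$ in each local field, then these integers are bounded for large $p$.

Let $\varphi(x,y,n)$ be a formula which, for all $K$ and all $n\in\mathbb N$, defines an equivalence relation on $K^m$ with a finite number $h_{K,n}$ of classes. Put
$$P_K(T)=\sum_{n\ge0}h_{K,n}T^n .$$

**Theorem 1.1.** *Assume (R) and (Z). There are integers $M,N,N'\ge0$, finitely many pairs $(a_j,b_j)\in\mathbb Z\times\mathbb Z_{>0}$, and ring formulas $X_i^\pm$, such that for all $K$ with $p\ge M$,*
$$P_K(T)=\frac{\sum_{i=0}^N\bigl(\#X_i^+(k)-\#X_i^-(k)\bigr)T^i}{q^{N'}\prod_j(1-q^{a_j}T^{b_j})}.$$
*In particular, $P_K$ is rational and is determined by the field $k$.*

Nguyen also assumes the Jacobian property, and has a general point count $\#Y(k)$ in place of $q^{N'}$. Our wording makes explicit two points that his statement requires.

First, (Z) is not listed there, but it follows from the conclusion, so no generality is lost. Indeed, for a definable integer $\gamma_K\ge1$, one can choose $\varphi$ with $P_K=(1-T)^{-1}+T^{\gamma_K}$, and the conclusion forces $\gamma_K\le N$. By quantifier elimination [Pas89, Dri92], (Z) holds for the Denef–Pas language, and for the analytic language over $\mathbb Z[[t]]$ with $t$ interpreted as a uniformizer.

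Second, the signed sum in his numerator must allow two terms of the same degree. Suppose $h_{K,0}=2$, while for $n\geq1$ the number $h_{K,n}$ is $1$ or $3$ according as $-1$ is a square in $k$ or not. Then $P_K(\infty)=\pm1$, and both signs occur. This is impossible if each coefficient has a fixed sign.

### 1.3

We find the denominator and the numerator separately. For the denominator, we give every class mass one and integrate, leaving the resulting sums over $k$ unsimplified. This also bounds the degree of the numerator, so only finitely many $h_{K,n}$ remain to be identified. Each of them counts classes in a finite group $(\mathcal O/\mathcal M^r)^m$ with $r$ fixed, where we can argue digit by digit. Besides the axioms and compactness, we use only two classical results, Facts 2.4 and 2.5.

Counting classes by integration goes back to Igusa and Denef. The use of balls of maximal size is Cluckers's idea, and the one-variable weight in Section 4.3 is Nguyen's. What we add is the separation just described, the reduction to open classes, and the counting argument of Section 4.4.

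The separation also avoids a faulty step. In [Ngu19a, §1.3.2], a quotient $[Y]/[Y']$ is integrated over the residue field by integrating its numerator and denominator separately. For the constant function $1$ on $k$ this gives $1$ instead of $q$, so Proposition 1.3.10 there fails as written.

Without (R) we still obtain uniform rationality (Remark 4.3) and a formula with arbitrary parameters (Theorem 4.1). Our formula involves sums of quotients over $k$. Theorems 1.4.1 and 1.4.2 of [Ngu19a] assert a single quotient, which we do not claim for general parameters. Without (R), that assertion is false.

Section 2 contains the axioms, Section 3 the tools, and Section 4 the proof. Section 5, which the proof does not use, gives the counterexample just mentioned.

## 2 Languages and axioms

### 2.1 The axioms

The Denef–Pas language has three sorts: a valued field $K$ and its residue field $k$, both with the ring language, and the value group $(\Gamma,+,<)$. It also has the valuation $\operatorname{ord}$ and an angular component map $\overline{\mathrm{ac}}$. The language $\mathcal L$ has the same sorts, and the models of $\mathcal T$ are henselian of residue characteristic $0$.

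Put $\operatorname{rv}(x)=(\overline{\mathrm{ac}}\,x,\operatorname{ord}x)$ for $x\ne0$, and $\operatorname{rv}(0)=0$. A *cell with centre $c$* is a nonempty fibre of $x\mapsto\operatorname{rv}(x-c)$. It is either $\{c\}$ or a maximal ball not containing $c$.

**Definition 2.1** ([CL15], [Ngu19a]). The following conditions refer to every model of $\mathcal T$ and every finite set $A$ of parameters, of any sorts.

The theory is *split* if:

- each $A$-definable subset of $\Gamma^b$ is definable with parameters in $(\Gamma,+,<)$;
- each $A$-definable subset of $k^a\times\Gamma^b$ is a finite disjoint union of products of $A$-definable subsets of $k^a$ and $\Gamma^b$.

It is *finitely $b$-minimal* if:

- each locally constant $A$-definable map $K^\times\to K$ has finite image;
- for each $A$-definable $X\subset K$ there are $A$-definable maps $f:X\to S$ and $c:S\to K$, with $S$ of the form $k^a\times\Gamma^b$, such that each nonempty $f^{-1}(s)$ is a cell with centre $c(s)$.

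From now on, *definable* means given by a formula without parameters. Unless a model of $\mathcal T$ is mentioned, formulas are interpreted in all local fields with $p$ large. *Bounded* means bounded independently of the field and of the member of a family.

By compactness, the axioms apply uniformly in definable families: finitely many formulas suffice for all parameter values, and they can be merged by a case distinction. The resulting sentences hold for large $p$. Each argument uses finitely many formulas, so one lower bound for $p$ suffices.

### 2.2 Two consequences

**Lemma 2.2.** *Let $(X_z)$ be a definable family of subsets of $K$, with maps $f_z,c_z$ as above. The set of centres $C_z=c_z(S)$ has bounded size, in local fields as well as in models of $\mathcal T$. Moreover:*

*(a) either $X_z\subset C_z$, or $X_z$ contains a ball;*

*(b) every ball that meets both $X_z$ and its complement meets $C_z$.*

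*Proof.* We recall the finiteness argument of [CL15]. In a model, a definable map from $k$ or $\Gamma$ to $K$ has finite image, because its composite with $\overline{\mathrm{ac}}$ or $\operatorname{ord}$ is locally constant on $K^\times$.

Consider a map $c$ on $S'\times S''$, where $S''$ is $k$ or $\Gamma$. The sets $c(s',S'')$ are finite, and of bounded size by compactness. The coefficients of $\prod_{y\in c(s',S'')}(t-y)$ are definable functions of $s'$, so by induction they take finitely many values. Thus $c$ has finite image, and compactness gives the uniform bound.

Part (a) is immediate. For (b), a ball that contains $x\in X_z$ and misses $C_z$ lies in the cell through $x$. ∎

The next lemma says that the residue field is stably embedded. The argument is the usual one in Hensel minimality [CHR22].

**Lemma 2.3.** *For each definable family $(D_z)$ of subsets of $k^a$, there is a definable family $(D'_\eta)_{\eta\in k^b}$ that includes every $D_z$.*

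*Proof.* Work in a model, and let $D\subset k^a$ be definable over $A\cup\{x\}$, with $x\in K$. Write $D=\{\xi:x\in X_\xi\}$ for an $A$-definable family $(X_\xi)$. By the preceding proof, the centres $c_\xi(s)$, for all $\xi$ and $s$ together, form a finite set $C$. Each of them is definable over $A\cup k\cup\Gamma$.

If $\operatorname{rv}(y-c)=\operatorname{rv}(x-c)$ for all $c\in C$, then $x$ and $y$ lie in the same sets $X_\xi$. Hence $D$ is definable over $A\cup k\cup\Gamma$. Repeating this removes all parameters in $K$. Splitting then removes those in $\Gamma$, and compactness gives the family. ∎

### 2.3 Two classical results

**Fact 2.4** ([CDM92, Main Theorem and Proposition 4.9]). *Let $(D_\eta)$ be a family defined by a ring formula. There is a constant $\kappa$ such that, in every finite field $\mathbb F_q$, each nonempty $D_\eta$ satisfies*
$$\kappa^{-1}q^d\le\#D_\eta\le\kappa q^d$$
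*for some integer $d\ge0$, called its dimension. For large $q$, each value of $d$ is a definable condition on $\eta$. In an infinite ultraproduct of finite fields, $d$ is the dimension of the Zariski closure of $D_\eta$.*

**Fact 2.5** ([GS66], [Ito69]). *A set definable in $(\mathbb Z,+,<)$ is a finite disjoint union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_l$, where the $v_j$ are integer vectors and $v_1,\dots,v_l$ are linearly independent.*

## 3 Residual relations and residual sums

### 3.1 Residual relations

A *count* is a function $K\mapsto\#X(k)$, with $X$ a ring formula. Counts include $q$ and are closed under sums and products.

**Definition 3.1.** A definable equivalence relation is *residual* if all its classes occur in one definable family $(B_\eta)_{\eta\in k^b}$.

Finite intersections and definable restrictions of residual relations are residual. If $(D_x)$ is a definable family of subsets of $k^a$, then the relation $D_x=D_y$ is residual by Lemma 2.3.

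**Lemma 3.2.** *Assume (R).*

*(a) In a definable family of subsets of $k$, a nonempty member that is invariant under a nonzero translation equals $k$.*

*(b) The number of classes of a residual relation is a count.*

*Proof.* (a) By Lemma 2.3 and (R), the translation stabilizers of the members lie in a ring-definable family. By Fact 2.4, each has order or index at most $\kappa$. Both numbers are powers of $p$, so for $p>\kappa$ the stabilizer is $0$ or $k$.

(b) Consider the relation $B_\eta=B_{\eta'}$ on those $\eta$ for which $B_\eta$ is a class. By (R), this reduces us to a ring-definable equivalence relation on a subset of $k^b$. We use Zariski closures, as is standard for imaginaries in pseudofinite fields [Hru02].

For a class $e$, let $I_\delta(e)$ be the space of polynomials of degree at most $\delta$ vanishing on $e$, and let $V_\delta(e)\subset k^b$ be its zero set. We claim that for some $\delta$,
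$$\#V_\delta(e)\le\delta\cdot\#e\qquad\text{for all }e,\text{ whenever }p\ge\delta .$$
Otherwise, choose a counterexample $e_\delta$ for each $\delta$ and form a nonprincipal ultraproduct. Its Zariski closure, say of dimension $d$, is cut out by finitely many polynomials. For almost all $\delta$, their components lie in $I_\delta(e_\delta)$. By Fact 2.4, these components have $O(q^d)$ common zeros, while $\#e_\delta\ge\kappa^{-1}q^d$. This is a contradiction.

Attach to $e$ the reduced row echelon matrix of $I_\delta(e)$, padded with zero rows to a fixed size. Classes with the same matrix are disjoint subsets of the same zero set, so there are at most $\delta$ of them. Let $X_j$ be the ring-definable set of matrices attached to at least $j$ classes. The number of classes is $\sum_{j=1}^\delta\#X_j(k)$. ∎

### 3.2 Residual sums

**Definition 3.3.** A *residual sum* on a definable set $Z$ is a function
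$$F(z)=\sum_{(\eta,\gamma)\in W_z}\frac{q^{\gamma_1}}{\#\Delta_\eta}\in[0,\infty].$$
Here $(W_z)$ is a definable family of subsets of $k^a\times\mathbb Z^b$, and $(\Delta_\eta)_{\eta\in k^a}$ is a definable family of nonempty subsets of a power of $k$.

We normalize Haar measure so that $\mathcal O$ has measure $1$.

**Lemma 3.4.** *(a) Let $Z^*\subset Z$ and $\alpha:Z^*\to\mathbb Z$ be definable, and let $(D_z)_{z\in Z^*}$ be a definable family of nonempty subsets of a power of $k$. Then $q^{\alpha(z)}/\#D_z$, extended by zero, is a residual sum on $Z$.*

*(b) If $F$ is a residual sum on $Z\times K$, then $\int_KF(z,x)\,dx$ is a residual sum on $Z$.*

*Proof.* (a) Take $(D'_\eta)$ from Lemma 2.3. Put $W_z=\{(\eta,\alpha(z)):D'_\eta=D_z\}$ for $z\in Z^*$, and $W_z=\emptyset$ otherwise. Put $\Delta_\eta=D'_\eta\times\{\eta':D'_{\eta'}=D'_\eta\}$, replaced by a point if it is empty.

(b) Integrate term by term. The set $\{x:(\eta,\gamma)\in W_{z,x}\}$ is a countable disjoint union of cells indexed by $s\in S$, definably in $(z,\eta,\gamma)$. Its measure is $\sum q^{-j}$, taken over the pairs $(s,j)$ for which the cell indexed by $s$ is a coset of $\mathcal M^j$. Add $s$ and $j$ to the summation variables, and use $\gamma_1-j$ as the new first integer coordinate. ∎

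## 4 Uniform rationality

### 4.1

Theorem 1.1 follows from two statements. The first needs neither (R) nor (Z).

**Theorem 4.1.** *Let $(E_z)_{z\in Z}$ be a definable family of equivalence relations on sets $R_z\subset K^m$, each with a finite number $h_z$ of classes. Then $z\mapsto h_z$ is a residual sum.*

**Theorem 4.2.** *Assume (R) and (Z). If a definable equivalence relation on a subset of $K^m$ has finitely many classes in each local field, then the number of its classes is a count.*

*Proof of Theorem 1.1.* Apply Theorem 4.1 with $Z=\mathbb N$. By splitting, the set of all triples $(\eta,n,\gamma)$ with $(\eta,\gamma)\in W_n$ is a finite disjoint union of definable products $Y_i\times\Lambda_i$. Hence
$$P_K(T)=\sum_i\Bigl(\sum_{\eta\in Y_i}\frac1{\#\Delta_\eta}\Bigr)\sum_{(n,\gamma)\in\Lambda_i}q^{\gamma_1}T^n. \tag{4.1}$$

Each $\Lambda_i$ is given by a fixed formula in $(+,<)$ with a tuple of integer parameters. Choose the first suitable tuple, ordering tuples by maximum norm and then lexicographically. It is definable, so it is bounded by (Z). Thus only finitely many sets occur as $\Lambda_i$ when $K$ varies.

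Decompose all these sets by Fact 2.5. For a piece $v_0+\mathbb Nv_1+\dots+\mathbb Nv_l$, let $b_j\ge0$ and $a_j$ be the coordinates $n$ and $\gamma_1$ of $v_j$. The sum over the piece is
$$q^{a_0}T^{b_0}\prod_{j=1}^l\ \sum_{t\ge0}\bigl(q^{a_j}T^{b_j}\bigr)^t .$$
If the piece occurs in (4.1) with a nonzero coefficient, its factors with $b_j=0$ are finite constants, because all $h_{K,n}$ are finite.

Let $Q(T)$ be the product of the factors $1-q^{a_j}T^{b_j}$ with $j\geq1$ and $b_j>0$, over all the pieces. Then $QP_K$ is a polynomial of degree at most some $N$ independent of $K$.

Its coefficients are therefore fixed $\mathbb Z[q,q^{-1}]$-linear combinations of $h_{K,0},\dots,h_{K,N}$. These finitely many numbers are counts by Theorem 4.2. Multiplying by a power of $q$ and separating positive and negative terms gives the formula. ∎

**Remark 4.3.** Condition (R) entered only in the last paragraph. Without it we still have the denominator $Q$ and the degree bound $N$, and (4.1) shows that $P_K$ depends only on the structure induced on $k$. Rationality for each $K$ with $p$ large does not need (Z) either. The whole proof also applies when $n$ and $T$ are tuples.

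### 4.2 Making the classes open

**Lemma 4.4.** *In Theorems 4.1 and 4.2 we may assume, after changing $m$, that $R_z\subset\mathcal O^m$ and that every class is a union of cosets of $(\mathcal M^{r(z)})^m$, for a definable $r:Z\to\mathbb N$. (In Theorem 4.2, $Z$ is a point.)*

*Proof.* By induction on $m$, we construct definable partial maps $\theta_z$ from some $K^l$ to $R_z$ such that the preimage of each class has nonempty interior. The case $m=0$ is trivial. For $m>0$, regard the first coordinate $t$ as a parameter. Induction gives maps $\theta_{z,t}$ for the relations induced on the fibres $R_{z,t}$.

For a class $e$, let $S_e$ be its projection to the first coordinate. For each $t\in S_e$ there is a product of balls $U$, in the domain of $\theta_{z,t}$, such that
$$\{t\}\times\theta_{z,t}(U)\subset e. \tag{4.2}$$

If $S_e$ contains a ball, it is uncountable. There are only countably many $U$, so one of them satisfies (4.2) for infinitely many $t$. By Lemma 2.2(a), it does so for all $t$ in some ball.

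The remaining $S_e$ are finite. Their union is finite and definable in terms of $z$, so it lies in a set of centres $c_z(k^a\times\mathbb Z^b)$. For $w,t\in K$, $u\in\mathcal O^a$ and $v\in(K^\times)^b$, put
$$g_z(w,t,u,v)=\begin{cases}t&\text{if }w\in\mathcal O,\\ c_z(u\bmod\mathcal M,\operatorname{ord}v)&\text{otherwise.}\end{cases}$$
The preimage under $g_z$ of any ball, and of any centre, has nonempty interior. So $\theta_z(y,y')=\bigl(g_z(y),\theta_{z,g_z(y)}(y')\bigr)$ completes the induction.

Pull $E_z$ back along $\theta_z$, and then along coordinatewise division $\mathcal O^l\times(\mathcal O\setminus\{0\})^l\to K^l$. The number of classes is unchanged, and each class has nonempty interior. Let $r(z)\ge0$ be least such that every class contains a coset of $(\mathcal M^{r(z)})^{2l}$. Shrink each class to the union of the cosets it contains. ∎

For $j\in\mathbb Z$, define $\lambda_j:\mathcal M^j\to k$ by $\lambda_j(x)=\overline{\mathrm{ac}}\,x$ if $\operatorname{ord}x=j$, and $\lambda_j(x)=0$ otherwise. This is a surjective additive map with kernel $\mathcal M^{j+1}$, definable uniformly in $j$.

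### 4.3 A weight of mass one

*Proof of Theorem 4.1.* Apply Lemma 4.4. For a nonempty open set $S\subset\mathcal O$, let $\nu$ be least such that $S$ contains a coset of $\mathcal M^\nu$, and let $S^*$ be the union of these cosets. Let $d$ be the number of cosets of $\mathcal M^{\nu-1}$ that meet $S^*$. For $x\in S^*$ put
$$D(S,x)=\lambda_{\nu-1}\bigl((S^*-x)\cap\mathcal M^{\nu-1}\bigr),\qquad w_S(x)=\frac{q^\nu}{d\cdot\#D(S,x)},$$
and put $w_S=0$ outside $S^*$.

The number $\#D(S,x)$ counts the cosets of $\mathcal M^\nu$ in $S^*\cap(x+\mathcal M^{\nu-1})$. So each of the $d$ larger cosets has mass $1/d$, and $\int w_S=1$. By the minimality of $\nu$, each of them meets both $S$ and its complement. Lemma 2.2(b) shows that $d$ is bounded, and hence definable, when $S$ runs through a definable family.

For $x$ in a class $e$ of $E_z$, put
$$S_i(x)=\{y_i: y\in e,\ y_1=x_1,\dots,y_{i-1}=x_{i-1}\},\qquad w(z,x)=\prod_{i=1}^m w_{S_i(x)}(x_i).$$
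Put $w(z,x)=0$ for $x\notin R_z$. For fixed $e$, the set $S_i(x)$ depends only on $x_1,\dots,x_{i-1}$. Integrating in the order $x_m,\dots,x_1$ gives $\int_e w=1$. Therefore
$$h_z=\int_{K^m}w(z,x)\,dx .$$

On its support, $w$ equals $q^{\nu_1+\dots+\nu_m}/\#D$, where $\nu_i,d_i$ belong to $S_i(x)$ and
$$D=\prod_i\bigl(\{1,\dots,d_i\}\times D(S_i(x),x_i)\bigr)\subset k^{2m}.$$
Here we take $p$ larger than the bound for the $d_i$. Now apply Lemma 3.4(a) once and Lemma 3.4(b) $m$ times. ∎

### 4.4 Counting in a finite group

Assume (R), fix $r$ and $m$, and put $\Omega=(\mathcal O/\mathcal M^r)^m$ and $\ell=rm$. Definability on $\Omega$ refers to preimages in $\mathcal O^m$. Taking the digits one at a time, coordinate after coordinate, gives definable subgroups
$$\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_\ell=0 .$$
The maps $\lambda_j$ give definable surjective homomorphisms $\pi_i:\Omega_{i-1}\to k$ with kernel $\Omega_i$. We write $[x]_F$ for the class of $x$ under a relation $F$.

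**Lemma 4.5.** *Let $F$ be a definable equivalence relation on $X\subset\Omega$. There are a residual relation $\sigma$ on $X$ and a definable $d:X\to\{0,\dots,\ell\}$, constant on $\sigma$-classes, such that $\#[x]_{F\cap\sigma}=q^{d(x)}$.*

*Proof.* For $i=\ell,\dots,0$, we construct a residual $\sigma_i$ and a definable $d_i$, constant on $\sigma_i$-classes, with
$$\#\bigl([x]_{F\cap\sigma_i}\cap(x+\Omega_i)\bigr)=q^{d_i(x)} .$$
Start with $\sigma_\ell=X\times X$ and $d_\ell=0$. Given $\sigma_i$, put
$$S_x=[x]_{F\cap\sigma_i}\cap(x+\Omega_{i-1}),\qquad D_x=\pi_i(S_x-x)\subset k .$$
Let $\sigma_{i-1}$ be the intersection of $\sigma_i$ with the residual relation $D_x=D_y$. For $y\in S_x$ we have $D_y=D_x-\pi_i(y-x)$.

If $D_x=k$, all of $S_x$ stays in the class of $x$. It meets $q$ cosets of $\Omega_i$, each in $q^{d_i(x)}$ points. Put $d_{i-1}(x)=d_i(x)+1$.

If $D_x\ne k$, Lemma 3.2(a) shows that $y\in S_x$ satisfies $D_y=D_x$ exactly when $y\in x+\Omega_i$. Put $d_{i-1}(x)=d_i(x)$. ∎

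*Proof of Theorem 4.2.* By Lemma 4.4 and (Z), we may take $r$ constant and regard the relation $E$ as defined on a set $X\subset\Omega$. We prove the following by induction on $g$:

> If $X$ has a residual relation $\rho$ with $\#[x]_\rho=q^{d(x)}$, where $d$ is definable and $0\le d<g$, then $\#(X/E)$ is a count.

This suffices, since Lemma 4.5 for $F=X\times X$ provides such a $\rho$ with $g=\ell+1$. If $g=0$, then $X$ is empty.

Let $g>0$. Apply Lemma 4.5 to $E\cap\rho$, obtaining $\sigma$ and an exponent $d'$. Define $x\mathrel\tau y$ to mean that $[x]_E$ and $[y]_E$ meet the same $\rho$-classes. Then $E\subset\tau$. Also $\tau$ is residual: if $(B_\eta)$ includes the $\rho$-classes, then $\tau$ expresses equality of the sets
$$\{\eta: B_\eta\text{ is a $\rho$-class meeting }[x]_E\}.$$

Call a $\rho$-class $B$ *good* if it lies in a single $\sigma$-class and a single $\tau$-class. By the definition of $\tau$, this $\tau$-class is then the union of the $E$-classes that meet $B$. Each of them meets $B$ in exactly $q^{d'(B)}$ points. So the $\tau$-class consists of exactly $q^{d(B)-d'(B)}$ classes of $E$.

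For $0\le j<g$, let $X_j$ be the union of the $\tau$-classes that contain a good $B$ with $d(B)-d'(B)=j$. These sets are definable, and they are disjoint by the preceding paragraph. With $X'=X\setminus\bigcup_jX_j$, we get
$$\#(X/E)=\sum_{j}q^j\,\#(X_j/\tau)+\#(X'/E).$$
The sum over $j$ is a count by Lemma 3.2(b).

On $X'$, use Lemma 4.5 to refine $\rho\cap\sigma\cap\tau$ to a residual relation $\rho'$ whose class sizes are powers of $q$ with definable exponents. No good $\rho$-class meets $X'$, so each $\rho'$-class is a proper subset of a $\rho$-class. Its exponent is therefore less than $g-1$, and $\#(X'/E)$ is a count by induction. ∎

This completes the proof of Theorem 1.1.

## 5 Enriched residue fields

Add to the Denef–Pas language a binary relation symbol $E$ on the residue field. However $E$ is interpreted, (Z) and the hypotheses of [Ngu19a, Theorems 1.4.1 and 1.4.2] hold; see Example 1.2.7 there. If $E$ is an equivalence relation, pull it back to $\mathcal O$ and add $K\setminus\mathcal O$ as one more class. Either theorem would then give formulas $X^\pm,Y$ in residue field variables such that, for large $p$,
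$$Y(k)\ne\emptyset,\qquad\#(k/E)\cdot\#Y(k)=\#X^+(k)-\#X^-(k). \tag{5.1}$$

**Proposition 5.1.** *The equivalence relations $E$ can be chosen so that no such formulas exist.*

*Proof.* Pas's quantifier elimination [Pas89] persists when relations are added on $k$, so we need only consider formulas about $(k,+,\cdot,E)$. There are countably many triples $(X^+,X^-,Y)$, and we may reserve infinitely many primes for each. It therefore suffices to show that, for a given triple and every large $p$, (5.1) fails for some $E$ on $\mathbb F_p$.

Colour the points of $\mathbb F_p$ independently with $N$ colours, with fixed probabilities $w_1,\dots,w_N>0$. Let $E$ be equality of colour. Below, *almost surely* means with failure probability exponentially small in $p$.

Call a formula *local* if it is a finite disjunction of formulas
$$\exists u\,\bigl(\theta(x,u)\wedge\psi(x,u)\bigr). \tag{5.2}$$
Here $\theta$ is a ring formula with boundedly many solutions $u$ for each $x$, and $\psi$ is a Boolean combination of $E$-relations between variables. Atomic formulas are equivalent to local ones. So are Boolean combinations of local formulas: to negate (5.2), quantify over a list of all solutions of $\theta$.

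*Claim.* For large $N$, each formula is almost surely equivalent to a local formula that does not depend on $N$ or $w$.

This is a finite analogue of quantifier elimination for generic predicates [CP98]. It suffices to treat (5.2) for arbitrary $\theta$. After splitting into cases, we may assume that:

- $\psi$ specifies a partition of the variables;
- the entries of $u$ differ from each other and from those of $x$;
- the nonempty solution sets of $\theta$ have a fixed dimension $d$.

We use induction on the length of $u$, and then on $d$. Given $x$, call $a\in\mathbb F_p$ *heavy* if the solutions containing $a$ form a set of dimension $d$. By Fact 2.4, the heavy elements form a definable set of bounded size. Solutions with a heavy entry are handled by induction on the length, treating that entry as a free variable.

For those $x$ where the other solutions are absent or have dimension below $d$, we are done by induction on $d$. For the remaining $x$, there are $\gg p^d$ other solutions, and each shares an entry with $O(p^{d-1})$ of them. So $\gg p$ of them are pairwise disjoint. Almost surely, for all these $x$ at once, one of them satisfies $\psi$ whenever $x$ satisfies the part of $\psi$ that concerns $x$ alone. This proves the claim.

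The truth of a local formula at $x$ depends only on the restriction of $E$ to at most $b$ points, where the points are determined by $x$ and $b$ is fixed. The probability of any given partition of these points is a polynomial, independent of $N$, in the power sums $\sum_iw_i^j$ with $1\le j\le b$. So the expected sizes of the local versions of $X^\pm$ and $Y$ depend only on $p$ and these power sums.

Choose $N$ large and the $w_i$ distinct. Add one more colour with a small probability. By the inverse function theorem and the Vandermonde determinant, we can adjust $w_1,\dots,w_b$ so that these power sums are unchanged.

Suppose that (5.1) held for every $E$ on $\mathbb F_p$. All colours occur almost surely, and all counts are polynomially bounded in $p$. Taking expectations for the two colourings gives
$$Ny=(N+1)y+o(1),$$
where $y\ge1-o(1)$ is the expected size of the local version of $Y$. This is impossible for large $p$. ∎
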